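\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ao}{\vec{A}}
\newcommand{\bo}{\vec{B}}
\newcommand{\eo}{\vec{E}}
\newcommand{\xo}{\vec{X}}
\newcommand{\yo}{\vec{Y}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\An}{\mathbb{A}}

\title{\bf A short proof of the stability and compatibility theorems for inverses of interpolated operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{2020 \emph{Mathematics Subject Classification}: Primary 46B70, Secondary 47A56.}
\footnotetext{\emph{Key words and phrases}: Interpolation functor, pseudolattice, Shneiberg's theorem, compatibility of inverses.}

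\begin{abstract}
\noindent
Asekritova, Kruglyak and Masty{\l}o proved that, for the interpolation methods of
Cwikel--Kalton--Milman--Rochberg, an operator invertible at one parameter is invertible at nearby
parameters, with uniformly bounded and compatible inverses. We derive this theorem from one power
series and the identity theorem. The proof doubles the radius of invertibility, does not use rotation
invariance, and gives compatibility on the whole intersection of any two spaces in an interval of
invertibility. A separate argument proves their compatibility theorem for abstract stable families
without the global $(\Delta)$-condition.
\end{abstract}

\section{Introduction}

When a linear equation is uniquely solvable in several spaces of an interpolation scale, one needs to
know whether the solutions found in the different spaces are the same. This question arises, for instance,
in boundary value problems and in regularity theory (see \cite{ABES,KMM}).

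We use the standard language of interpolation theory \cite{BL}. For Banach couples $\xo=(X_0,X_1)$ and
$\yo=(Y_0,Y_1)$, an operator $T\colon\xo\to\yo$ is a linear map from $X_0+X_1$ to $Y_0+Y_1$ with
$\|T\|:=\max_j\|T\|_{X_j\to Y_j}<\infty$. An \emph{interpolation functor} $F$ assigns to each couple a
Banach space, with continuous inclusions $X_0\cap X_1\subset F(\xo)\subset X_0+X_1$, so that every such
$T$ maps $F(\xo)$ boundedly into $F(\yo)$.

For the complex method, Shneiberg \cite{Sh} showed that the parameters at which $T$ is invertible form
an open set. Kalton and Mitrea \cite{KaM} extended this to general scales of quasi-Banach spaces.
Agreement of the inverses was studied by Zafran \cite{Za} and Ransford \cite{Ra}, and was established
locally for the complex method by Albrecht and M\"uller \cite[Theorem 4]{AM}; see also
\cite[Theorem 8.1]{KMM}. Asekritova, Kruglyak and Masty{\l}o treated the methods of Cwikel, Kalton,
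Milman and Rochberg \cite{CKMR}, which include the real, complex and $\pm$ methods. Their main
result \cite[Theorems 3.1 and 3.2]{AKM} is the following.

\medskip\noindent
\emph{Let $\{F_\theta\}_{\theta\in(0,1)}$ be generated by a couple of translation and rotation invariant
pseudolattices, and let $T_\theta\colon F_\theta(\xo)\to F_\theta(\yo)$ be the restrictions of
$T\colon\xo\to\yo$. If $T_{\theta_*}$ is invertible, then so is $T_\theta$ for $\theta$ in an explicit
interval around $\theta_*$. On that interval $\|T_\theta^{-1}\|\le2\|T_{\theta_*}^{-1}\|$, and
$T_\theta^{-1}=T_{\theta_*}^{-1}$ on $Y_0\cap Y_1$.}
\medskip

The proof in \cite{AKM} has three stages. Invertibility comes from an estimate of the distance between
kernels of evaluation maps, combined with a perturbation theorem for quotient operators adapted from
Krugljak and Milman \cite{KM}. Next, an equation with two unknown analytic functions is solved by a
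recursion taken from \cite{AM}. Finally, rotation invariance is used to show that the inverses agree. To pass
from $Y_0\cap Y_1$ to $F_{\theta_0}(\yo)\cap F_{\theta_1}(\yo)$, a further theorem
\cite[Theorem 4.7]{AKM} is needed. It assumes reiteration and a condition on intersections, called the
global $(\Delta)$-condition, and these are then checked method by method.

The purpose of this note is to show that the recursion is enough. We keep it, together with the
division lemma of \cite{CKMR} on which it rests, and we prove both. Two observations replace the rest.

First, the series produced by the recursion is the only solution of its kind, because its leading
Taylor coefficient lies in the space where $T$ is known to be injective. This gives injectivity at the
nearby parameters without any estimate. In particular we never compare norms at two different
parameters, as is done in \cite[Theorem 3.5]{AKM} and \cite[Lemma 2.6]{KaM}.

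Second, the difference of two solutions splits as $a+b$, where $a$ belongs to all spaces on one side of
the two parameters and $b$ to all spaces on the other side. The inverse image of $Ta=-Tb$ depends
analytically on the parameter. It equals $a$ on one side and $-b$ on the other, so $a+b=0$.

This argument, given in Sections 2 and 3, proves more than the theorem quoted above:

\medskip\noindent
\emph{Translation invariance alone suffices, and the radius of invertibility may be doubled. If
$\theta_0$ and $\theta_1$ lie in an interval on which $T_\theta$ is invertible, then
$T_{\theta_0}^{-1}=T_{\theta_1}^{-1}$ on all of $F_{\theta_0}(\yo)\cap F_{\theta_1}(\yo)$.}
\medskip

Section 4 is an independent supplement on families of functors that need not come from pseudolattices.
There we prove \cite[Theorem 4.7]{AKM} without the $(\Delta)$-condition.

\section{Notation and two preliminary lemmas}

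In this section and the next, the scalars are complex. A \emph{pseudolattice} $\cX$ \cite{CKMR} assigns
to each Banach space $B$ a Banach space $\cX(B)$ of sequences $\{b_n\}_{n\in\mathbb Z}$ in $B$. It takes
closed subspaces to closed subspaces, and there is a constant $C$ such that
\begin{equation}\label{axioms}
\sup_n\|b_n\|_B\le\|\{b_n\}\|_{\cX(B)},\qquad
\|\{Sb_n\}\|_{\cX(B')}\le C\|S\|\,\|\{b_n\}\|_{\cX(B)}
\end{equation}
for all bounded operators $S\colon B\to B'$. We fix two pseudolattices $\cX_0$, $\cX_1$ which are
\emph{translation invariant}, meaning that $\{b_n\}\mapsto\{b_{n+k}\}$ is an isometry of every $\cX_j(B)$
for every $k\in\mathbb Z$.

Let $\An=\{z\in\mathbb C;\,1<|z|<e\}$, and for $s\in\An$ put
\[
\delta(s)=\max\{(|s|-1)^{-1},(e-|s|)^{-1}\}=1/\operatorname{dist}(s,\partial\An).
\]
For a Banach couple $\bo$, let $\cF(\bo)$ be the Banach space of series
$f(z)=\sum_{n\in\mathbb Z}z^nb_n$ with $b_n\in B_0\cap B_1$ and
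\[
\|f\|:=\max_{j=0,1}\|\{e^{jn}b_n\}\|_{\cX_j(B_j)}<\infty .
\]
By \eqref{axioms},
\begin{equation}\label{coeff}
\|b_n\|_{B_0}\le\|f\|,\qquad \|b_n\|_{B_1}\le e^{-n}\|f\|.
\end{equation}
Hence $f\colon\An\to B_0+B_1$ is analytic, and the evaluations $f\mapsto f(z)$ are bounded locally
uniformly in $z$. The interpolation space at $s\in\An$ is
\[
B_s=\{f(s);\,f\in\cF(\bo)\},\qquad \|b\|_s=\inf\{\|f\|;\,f(s)=b\}.
\]
As in \cite{AKM}, $\bo\mapsto B_s$ is understood to be an interpolation functor. For the couple
$(\mathbb C,\mathbb C)$ this means that there is $\varphi_s\in\cF(\mathbb C,\mathbb C)$ with
$\varphi_s(s)=1$; in the usual examples one can take $\varphi_s\equiv1$. By \eqref{axioms},
$\varphi_sb\in\cF(\bo)$ for every $b\in B_0\cap B_1$.

The first lemma is \cite[Lemma 3.1]{CKMR}, with the constant of \cite[Lemma 3.3]{AKM}.

\begin{lemma}\label{division}
If $f\in\cF(\bo)$ and $f(s)=0$, then $f=(z-s)g$ with $g\in\cF(\bo)$ and $\|g\|\le\delta(s)\|f\|$.
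\end{lemma}

\begin{proof}
Let $f=\sum z^nb_n$. Since $f(s)=0$, we may define
\[
g_n=-\sum_{k<0}s^kb_{n+k+1}=\sum_{k\ge0}s^kb_{n+k+1}.
\]
The first sum expresses $\{g_n\}$ as a series of translates of $\{b_n\}$. Its norm in $\cX_0(B_0)$ is
therefore at most $\sum_{k<0}|s|^k\|f\|=\|f\|/(|s|-1)$. In the same way, the second sum bounds the norm
of $\{e^ng_n\}$ in $\cX_1(B_1)$ by $\sum_{k\ge0}|s|^ke^{-k-1}\|f\|=\|f\|/(e-|s|)$. Finally
$g_{n-1}-sg_n=b_n$, so $g=\sum z^ng_n$ is as required.
\end{proof}

The second lemma cuts a series in two, as is customary for the real $J$-method.

\begin{lemma}\label{split}
Every $x\in B_s$ can be written as $x=a+b$, with $a\in B_0$ and $b\in B_1$, so that for all $\omega\in\An$
\[
a\in B_\omega\ \text{ if }|\omega|<|s|,\qquad b\in B_\omega\ \text{ if }|\omega|>|s|.
\]
\end{lemma}

\begin{proof}
Write $x=f(s)$ with $f=\sum z^nb_n\in\cF(\bo)$, and put $a=\sum_{n\le0}s^nb_n$ and $b=\sum_{n>0}s^nb_n$.
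By \eqref{coeff}, these series converge in $B_0$ and $B_1$, respectively. The function
$z^n\varphi_\omega(z)b_n$ has norm at most $C\|\varphi_\omega\|\,\|f\|$, by translation invariance,
\eqref{axioms} and \eqref{coeff}. Its value at $\omega$ is $\omega^nb_n$. Thus
$\|s^nb_n\|_\omega\le C\|\varphi_\omega\|\,\|f\|\,|s/\omega|^n$, and the two series converge in $B_\omega$
in the stated ranges.
\end{proof}

\section{Stability and uniqueness of inverses for pseudolattice methods}

Fix $T\colon\xo\to\yo$ and write $T_\omega\colon X_\omega\to Y_\omega$ for its restrictions. Let $N$ be
the norm of the map $f\mapsto Tf:=T\circ f$ from $\cF(\xo)$ to $\cF(\yo)$, so that $N\le C\|T\|$. The
radii in \cite{AKM} are computed from the bound $N\le\|T\|$, that is, with $C=1$, as in all the standard
examples. Stating the results in terms of $N$ covers this case and every other value of $C$.

\begin{theorem}\label{stability}
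Suppose that $T_s$ is invertible for some $s\in\An$. Put $M=\|T_s^{-1}\|$ and
$R=[\delta(s)(1+NM)]^{-1}$. Then $T_\omega$ is invertible whenever $|\omega-s|<R$, and
\[
\|T_\omega^{-1}\|\le\frac{M}{1-|\omega-s|/R}\,.
\]
\end{theorem}

\begin{theorem}\label{compat}
Let $\Omega$ be a connected component of the open set of those $\omega\in\An$ for which $T_\omega$ is
invertible. If $s_0,s_1\in\Omega$, then $T_{s_0}^{-1}=T_{s_1}^{-1}$ on $Y_{s_0}\cap Y_{s_1}$.
\end{theorem}

Both theorems come from one lemma. Assume that $T_s$ is invertible, fix $m>M$, and put
\[
\rho=[\delta(s)(1+Nm)]^{-1},\qquad D=\{z\in\mathbb C;\,|z-s|<\rho\}\subset\An .
\]
Let $\cS$ be the vector space of all functions $u\colon D\to X_0+X_1$ that have a representation
\begin{equation}\label{series}
u(z)=\sum_{n\ge0}(z-s)^nf_n(z),\qquad f_n\in\cF(\xo),\quad \sup_n\rho^n\|f_n\|<\infty .
\end{equation}
The series converges locally uniformly, so $u$ is analytic. At a point $\omega\in D$ it converges
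absolutely in $X_\omega$, because $\|f_n(\omega)\|_\omega\le\|f_n\|$; hence $u(\omega)\in X_\omega$. The
space $\cS$ contains the restrictions to $D$ of the functions in $\cF(\xo)$, and is closed under
multiplication by $z-s$. Moreover, if $u\in\cS$ and $u(s)=0$, then $u/(z-s)\in\cS$. Indeed,
$f_0(s)=u(s)=0$, so Lemma \ref{division} applies to $f_0$.

The existence part of the next lemma is the recursion of \cite[Theorem 4]{AM} and \cite[Lemma 3.7]{AKM};
a single step of it appears in \cite[Theorem 2.3]{KaM}.

\begin{lemma}\label{solve}
For every $k\in\cF(\yo)$ there is exactly one $u\in\cS$ with $Tu=k$ on $D$. It satisfies
\begin{equation}\label{bound}
\|u(\omega)\|_\omega\le\frac{m\|k\|}{1-|\omega-s|/\rho}\,,\qquad\omega\in D.
\end{equation}
\end{lemma}

\begin{proof}
Put $k_0=k$. Given $k_n\in\cF(\yo)$, choose $f_n\in\cF(\xo)$ with $f_n(s)=T_s^{-1}k_n(s)$ and
$\|f_n\|\le m\|k_n\|$. Lemma \ref{division} gives $k_{n+1}\in\cF(\yo)$ with
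\[
k_n=Tf_n+(z-s)k_{n+1},\qquad \|k_{n+1}\|\le\delta(s)(1+Nm)\|k_n\|=\|k_n\|/\rho .
\]
Thus $\|k_n\|\le\rho^{-n}\|k\|$ and $\|f_n\|\le m\rho^{-n}\|k\|$. So \eqref{series} defines $u\in\cS$
satisfying \eqref{bound}, and the series for $Tu$ telescopes to $k$ on $D$.

For uniqueness, let $u\in\cS$ be nonzero. Dividing out its zero at $s$, we get $u=(z-s)^pv$ with
$p\ge0$, $v\in\cS$ and $v(s)\ne0$. Since $v(s)\in X_s$ and $T_s$ is injective, $Tv(s)\neq0$. Hence
$Tu=(z-s)^pTv$ is not identically zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
Let $|\omega-s|<R$, and take $m$ so close to $M$ that $\omega\in D$.

Suppose that $f\in\cF(\xo)$ and $Tf(\omega)=0$. By Lemma \ref{division}, $Tf=(z-\omega)k$ with
$k\in\cF(\yo)$, and by Lemma \ref{solve}, $k=Tu$ with $u\in\cS$. Now $f$ and $(z-\omega)u$ belong to
$\cS$ and have the same image under $T$. By uniqueness they coincide on $D$, so $f(\omega)=0$. Thus
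$T_\omega$ is injective.

Any $y\in Y_\omega$ has the form $k(\omega)$ with $k\in\cF(\yo)$, and then $y=Tu(\omega)$ with $u$ as in
Lemma \ref{solve}. Thus $T_\omega$ is onto. To bound its inverse, take the infimum over $k$ in
\eqref{bound} and let $m\downarrow M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compat}]
For each $v\in Y_0\cap Y_1$, the map $\omega\mapsto T_\omega^{-1}v$ is analytic from $\Omega$ to
$X_0+X_1$. Indeed, near $s\in\Omega$ it equals $u/\varphi_s$, where $u$ is given by Lemma \ref{solve} for
$k=\varphi_sv$.

Assume that $|s_0|\le|s_1|$. Let $y\in Y_{s_0}\cap Y_{s_1}$ and $x=T_{s_0}^{-1}y-T_{s_1}^{-1}y$. Apply
Lemma \ref{split} to both terms. This gives $x=a+b$ with $a\in X_0$ and $b\in X_1$, where $a\in X_\omega$
for $|\omega|<|s_0|$ and $b\in X_\omega$ for $|\omega|>|s_1|$. Since $Tx=0$, the vector $v=Ta=-Tb$ lies
in $Y_0\cap Y_1$. For $\omega\in\Omega$ we have
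\[
T_\omega^{-1}v=a\ \text{ if }|\omega|<|s_0|,\qquad T_\omega^{-1}v=-b\ \text{ if }|\omega|>|s_1|.
\]
As $\Omega$ is open and contains $s_0$ and $s_1$, each condition defines a nonempty open subset of
$\Omega$. The identity theorem gives $a=-b$, that is, $x=0$.
\end{proof}

The passage from $a+b\in\ker T$ to $Ta\in Y_0\cap Y_1$ used here is a familiar device; see
\cite[Section 3]{AKMF} and \cite[Proposition 4.2]{AKM}.

We can now read off \cite[Theorems 3.1 and 3.2]{AKM} with their constants.

\begin{corollary}\label{main}
Let $T_s$ be invertible, and put $r=[2\delta(s)(1+N\|T_s^{-1}\|)]^{-1}$. If $|\omega-s|<r$, then
$T_\omega$ is invertible, $\|T_\omega^{-1}\|\le2\|T_s^{-1}\|$, and $T_\omega^{-1}=T_s^{-1}$ on
$Y_\omega\cap Y_s$, hence on $Y_0\cap Y_1$. When $s=e^{\theta_*}$, these conclusions hold for
$\omega=e^\theta$ whenever $\theta\in(0,1)$ and $|\theta-\theta_*|<r/e$.
\end{corollary}

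\begin{proof}
We have $r=R/2$, the disc $|\omega-s|<r$ is connected, and
$|e^\theta-e^{\theta_*}|\le e|\theta-\theta_*|$.
\end{proof}

\begin{remark}
For $\cX_0=\cX_1=\ell_q$, $FC$, $UC$ or $WUC$, the space $B_{e^\theta}$ is, up to equivalent norms, the
real space $(B_0,B_1)_{\theta,q}$ with $1\le q\le\infty$, the complex space $[B_0,B_1]_\theta$, Peetre's
$\pm$ space, or its Gustavsson--Peetre variant (see \cite{Cw,CKMR}). Theorem \ref{compat} is unaffected
by equivalent renorming, and $\theta\mapsto e^\theta$ maps an interval of invertibility into one
component $\Omega$. So it contains the compatibility theorems \cite[Theorems 4.9 and 4.10]{AKM} for the
real and complex methods (for real scalars, complexify first). It gives the same conclusion for both
$\pm$ methods.
\end{remark}

\begin{remark}
The second inequality in \eqref{axioms} served only to ensure that $N<\infty$ and to bound the functions
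$\varphi_sb$. The proofs therefore apply, with $\varphi_s\equiv1$, to complex sequentially structured
Banach spaces in the sense of Lindemulder and Lorist, provided $T$ acts boundedly between the
sequence structures. This extension is among the open questions in \cite[Section 1.3]{LL}.
\end{remark}

\section{Uniqueness of inverses for stable families of functors}

Let $\{F_\theta\}_{\theta\in(0,1)}$ be any family of interpolation functors. We now write
$X_\theta=F_\theta(\xo)$ and $Y_\theta=F_\theta(\yo)$, with norms $\|\cdot\|_\theta$, and $T_\theta$ for
the restriction of $T$ to $X_\theta$. We consider two properties.
\begin{itemize}
\item[(S)] If $S\colon\ao\to\bo$ is an operator between Banach couples and $S_{\theta_*}$ is invertible,
then for all $\theta$ near $\theta_*$ the operator $S_\theta$ is invertible and
$S_\theta^{-1}=S_{\theta_*}^{-1}$ on $B_0\cap B_1$.
\item[(R)] $F_\lambda(F_\alpha(\ao),F_\beta(\ao))=F_{(1-\lambda)\alpha+\lambda\beta}(\ao)$ for all couples
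$\ao$, all $0<\alpha<\beta<1$ and all $0<\lambda<1$.
\end{itemize}
Property (S) is part of the definition of a \emph{stable family} in \cite{AKM}, and (R) is the
reiteration condition. The norms in (R) are equivalent by the closed graph theorem.

\begin{theorem}\label{abstract}
Assume {\rm(S)} and {\rm(R)}. Let $T\colon\xo\to\yo$, and suppose that $T_\theta$ is invertible for all
$\theta$ in an open interval $I\subset(0,1)$. Then $T_{\theta_0}^{-1}=T_{\theta_1}^{-1}$ on
$Y_{\theta_0}\cap Y_{\theta_1}$ for all $\theta_0,\theta_1\in I$.
\end{theorem}

In \cite[Theorem 4.7]{AKM} the $(\Delta)$-condition and local bounds for the inverses are also assumed,
and the argument relies on the injectivity of $T$ on the Gagliardo completions of the spaces
$X_{\theta_j}$. We need none of these. The plan is that of Theorem \ref{compat}, but Lemma \ref{split}
is no longer available. In its place we use rank one operators, a technique going back to Aronszajn and
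Gagliardo \cite{AG}.

Recall that $K(t,a;\ao)=\inf\{\|a_0\|_{A_0}+t\|a_1\|_{A_1};\,a=a_0+a_1\}$ and
$J(t,b;\bo)=\max\{\|b\|_{B_0},t\|b\|_{B_1}\}$.

\begin{lemma}\label{rankone}
For every interpolation functor $G$ and all couples $\ao$, $\bo$ there is a constant $c$ such that
\[
K(t,a;\ao)\,\|b\|_{G(\bo)}\le c\,\|a\|_{G(\ao)}\,J(t,b;\bo)
\]
for all $t>0$, $a\in G(\ao)$ and $b\in B_0\cap B_1$.
\end{lemma}

\begin{proof}
The closed graph theorem gives $c$ with $\|S\|_{G(\ao)\to G(\bo)}\le c\|S\|$ for all $S\colon\ao\to\bo$.
Choose a linear functional $\psi$ on $A_0+A_1$ with $|\psi|\le K(t,\cdot\,;\ao)$ and $\psi(a)=K(t,a;\ao)$.
Take $S=\psi(\cdot)b$, which has norm at most $J(t,b;\bo)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
Let $\alpha<\theta_0<\theta_1<\beta$ lie in $I$, and put $\ao=(X_\alpha,X_\beta)$ and
$\bo=(Y_\alpha,Y_\beta)$. Apply (S) and (R) to $T\colon\ao\to\bo$. For $v\in Y_\alpha\cap Y_\beta$ they
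show that $T_\theta^{-1}v$ is locally constant, hence constant, in $\theta\in(\alpha,\beta)$. Call its
value $Qv$.

If the theorem fails, there is $x=x_0+x_1\ne0$ with $x_j\in X_{\theta_j}$ and $Tx=0$. By (R) we can write
$x=a+b$ with $a\in X_\alpha$ and $b\in X_\beta$; then $Ta=-Tb\in Y_\alpha\cap Y_\beta$. The vectors
$QTa-a$ and $QTb-b$ have sum $-x$, so one of them is nonzero. The hypotheses are preserved if we reverse
the couples and use the functors $(E_0,E_1)\mapsto F_{1-\theta}(E_1,E_0)$. We may therefore assume that
\[
w:=QTa-a\neq0 .
\]
Since $QT$ is the identity on $X_\alpha\cap X_\beta$, the vector $w$ does not depend on the
decomposition $x=a+b$.

\smallskip
\emph{Step 1: $K(t,x;\ao)\to0$ as $t\to0$.} Otherwise $x$ lies outside the closure of $X_\beta$ in
$X_\alpha+X_\beta$. Then some bounded functional $\psi$ on this sum vanishes on $X_\beta$ and has
$\psi(x_j)=1$ for some $j$. The operator $\psi(\cdot)a$ acts on $\ao$, hence on $X_{\theta_j}$, and maps
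$x_j$ to $a$. So $a\in X_{\theta_j}$ and $QTa=a$, contrary to $w\ne0$.

\smallskip
\emph{Step 2: for every couple $\eo$ and every $\lambda\in(0,1)$ there is $c$ such that each
$h\in F_\lambda(\eo)$ splits as $h'+h''$, with $\|h''\|_{E_1}\le c\|h\|_{F_\lambda(\eo)}$ and
$\|h'\|_{E_0}$ arbitrarily small.} Choose decompositions $x=a_n+b_n$ with
$\|a_n\|_\alpha+\frac1n\|b_n\|_\beta\le2K(\frac1n,x;\ao)$, and put $v_n=Ta_n=-Tb_n$. Along a subsequence,
for one fixed $j$,
\[
J(\tfrac1n,v_n;\bo)\le4\,\|T\|_{\ao\to\bo}\,K(\tfrac1n,x_j;\ao).
\]
By Lemma \ref{rankone}, this subsequence is bounded in $Y_{\theta_j}$. By Step 1,
$\|a_n\|_\alpha\to0$. Therefore $t_n:=\|v_n\|_\alpha\to0$, while $Qv_n=w+a_n\to w\ne0$ in $X_0+X_1$.
The latter gives $\liminf\|v_n\|_\theta>0$ for every $\theta\in(\alpha,\beta)$; in particular $t_n>0$ for
large $n$. For the couple $\bo'=(Y_\alpha,Y_{\theta_j})$ we thus have $J(t_n,v_n;\bo')=O(t_n)$ and, by
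(R), $\liminf\|v_n\|_{F_\lambda(\bo')}>0$. Lemma \ref{rankone}, applied to $\eo$ and $\bo'$, now gives
$K(t_n,h;\eo)\le c't_n\|h\|_{F_\lambda(\eo)}$ for large $n$, with $c'$ independent of $n$ and $h$. This is
the claim.

\smallskip
\emph{Step 3: $x_0\in X_{\theta_1}$.} Let $\gamma_k=2^{-k}\theta_0$. By (R), Step 2 applies to the space
$X_{\gamma_k}$ and the couple $(X_{\gamma_{k+1}},X_{\theta_1})$, with some constant $c_k$. Starting from
$h_0=x_0$, choose $h_{k+1}\in X_{\gamma_{k+1}}$ successively so that
\[
\|h_k-h_{k+1}\|_{\theta_1}\le c_k\|h_k\|_{\gamma_k},\qquad
c_{k+1}\|h_{k+1}\|_{\gamma_{k+1}}+\|h_{k+1}\|_{X_0+X_1}\le2^{-k}.
\]
Then $\sum_k(h_k-h_{k+1})$ converges in $X_{\theta_1}$, and its sum is $x_0$.

\smallskip
Hence $x$ is a nonzero element of $X_{\theta_1}$ with $Tx=0$. This contradicts the invertibility of
$T_{\theta_1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} E.~Albrecht and V.~M\"uller, \emph{Spectrum of interpolated operators},
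Proc. Amer. Math. Soc. \textbf{129}~(2001), 807--814.

\bibitem{AG} N.~Aronszajn and E.~Gagliardo, \emph{Interpolation spaces and interpolation methods},
Ann. Mat. Pura Appl. \textbf{68}~(1965), 51--117.

\bibitem{AKMF} I.~Asekritova, N.~Kruglyak and M.~Masty{\l}o, \emph{Interpolation of Fredholm operators},
arXiv:1408.7024.

\bibitem{AKM} I.~Asekritova, N.~Kruglyak and M.~Masty{\l}o, \emph{A unified approach to compatibility
theorems on invertible interpolated operators}, arXiv:2008.00449.

\bibitem{ABES} P.~Auscher, S.~Bortz, M.~Egert and O.~Saari, \emph{Non-local self-improving properties:
a functional analytic approach}, arXiv:1707.06294.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation spaces. An introduction},
Springer, Berlin, 1976.

\bibitem{Cw} M.~Cwikel, \emph{Complex interpolation spaces, a discrete definition and reiteration},
Indiana Univ. Math. J. \textbf{27}~(1978), 1005--1009.

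\bibitem{CKMR} M.~Cwikel, N.~Kalton, M.~Milman and R.~Rochberg, \emph{A unified theory of commutator
estimates for a class of interpolation methods}, Adv. Math. \textbf{169}~(2002), 241--312.

\bibitem{KMM} N.~Kalton, S.~Mayboroda and M.~Mitrea, \emph{Interpolation of
Hardy--Sobolev--Besov--Triebel--Lizorkin spaces and applications to problems in partial differential
equations}, Contemp. Math. \textbf{445}, Amer. Math. Soc., Providence, RI, 2007, 121--177.

\bibitem{KaM} N.~Kalton and M.~Mitrea, \emph{Stability results on interpolation scales of quasi-Banach
spaces and applications}, Trans. Amer. Math. Soc. \textbf{350}~(1998), 3903--3922.

\bibitem{KM} N.~Krugljak and M.~Milman, \emph{A distance between orbits that controls commutator
estimates and invertibility of operators}, Adv. Math. \textbf{182}~(2004), 78--123.

\bibitem{LL} N.~Lindemulder and E.~Lorist, \emph{A discrete framework for the interpolation of Banach
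spaces}, arXiv:2105.08373.

\bibitem{Ra} T.\,J.~Ransford, \emph{The spectrum of an interpolated operator and analytic multivalued
functions}, Pacific J. Math. \textbf{121}~(1986), 445--466.

\bibitem{Sh} I.\,Ya.~Shneiberg, \emph{Spectral properties of linear operators in interpolation families
of Banach spaces}, Mat. Issled. \textbf{9}~(1974), 214--229 (Russian).

\bibitem{Za} M.~Zafran, \emph{Spectral theory and interpolation of operators},
J. Funct. Anal. \textbf{36}~(1980), 185--204.

\end{thebibliography}
\end{document}
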